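# An analytic criterion and a lower threshold for itinerant ferromagnetism in a Raman-dressed dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form criterion for ferromagnetism in a dipolar Fermi gas with strong Raman-induced spin-orbit coupling. It holds for the global minimum of homogeneous Hartree-Fock theory, with no ansatz for the Fermi surface or spin texture, throughout the double-well regime. Where the criterion fails, the ground-state magnetization is at most of second order in the dipolar strength $\lambda_d$. In a long cloud with the recoil along the dipoles, ferromagnetism needs no contact repulsion once $\lambda_d>1/4\pi\approx0.080$, and it saturates by $\lambda_d=0.095$. We also prove ferromagnetism at explicit finite spin-orbit coupling, bound the transition temperature, and exclude a residual ground-state entropy.

---

Whether mobile fermions can magnetize spontaneously is one of the oldest questions of many-body physics. Bloch traced the effect to exchange [1], and Stoner reduced it to a comparison between a contact repulsion and the Fermi energy [2]. Experiments with $^6$Li have tested this picture [3,4]. They require a repulsion so strong that correlations shift the transition [5] and pair formation competes with it [6].

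The dipole-dipole interaction (DDI) offers another route. Its exchange part deforms the Fermi surface [7], and Fregoso and Fradkin showed that this can stabilize a ferromagnet [8]. Spin textures [9] and a trapped gas with the direct dipolar energy [10] have also been studied. Without contact repulsion, however, the homogeneous transition needs a dimensionless dipolar strength $\lambda_d\approx0.5$ [8]. This is twice the leading-order threshold, $\lambda_d\approx0.25$ in our units, at which a polarized gas becomes unstable to density modulation [11].

Spin-orbit coupling (SOC) has been realized with Raman lasers in alkali gases [12] and in $^{161}$Dy [13], and Raman dressing can strengthen the Stoner instability in a lattice [14]. Feng and Yin found that a one-dimensional SOC lowers the dipolar threshold [15]. Feng, Zhao, Zhuang and Liu added the Raman coupling [16]. They concluded that SOC promotes ferromagnetism up to a saturation, that Raman coupling removes it, and that an entropy remains at zero temperature. A later study of anisotropic three-dimensional SOC gives an example with an onset between $\lambda_d=0.10$ and $0.13$ [17]. These phase diagrams are all numerical.

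In this work we treat the model of Ref. [16] analytically, and we let the recoil direction and the cloud shape vary. Gontier and Lewin analyzed homogeneous Hartree-Fock theory rigorously by rearrangement, for exchange kernels that are positive and radially decreasing [18]. The DDI has neither property. We overcome this by writing the kinetic energy as a pair interaction and rearranging it together with the DDI.

At zero detuning the Hamiltonian contains the kinetic energy, the term

$$H_{\rm SOC}=\frac{\hbar^2k_0}{m}(\hat{\mathbf u}\cdot\mathbf k)\,\sigma_z+\frac{\Omega}{2}\sigma_x, \tag{1}$$

and the pair interaction

$$U=\frac{d^2}{r^3}\left[\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-3(\hat{\mathbf r}\cdot\boldsymbol\sigma_1)(\hat{\mathbf r}\cdot\boldsymbol\sigma_2)\right]+g\,\delta(\mathbf r). \tag{2}$$

The recoil direction $\hat{\mathbf u}$ is any unit vector with $u_xu_z=0$, so that reversing the magnetization along $z$ is a symmetry. Following Ref. [16], we define $\lambda_d=nd^2/\epsilon_F$, $\lambda_s=gn/\epsilon_F$, $\lambda_\omega=\Omega/\epsilon_F$, $\lambda_T=k_BT/\epsilon_F$ and $\lambda_{\rm soc}=k_0/k_F$. We abbreviate $L=\lambda_{\rm soc}$ and $D=4\pi\lambda_d/3$, use $k_F$ and $\epsilon_F$ as units, and write $\int_k=(3/8\pi)\int d^3k$.

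A homogeneous Hartree-Fock state is a $2\times2$ matrix $0\le\rho(\mathbf k)\le1$ with $\int_k{\rm Tr}\rho=1$. Let $\mathbf s={\rm Tr}\,\boldsymbol\sigma\rho$, $\mathbf M=\int_k\mathbf s$ and $\mathbf q=\mathbf k-\mathbf k'$. Wick's theorem gives the free energy per particle,

$$\begin{aligned}F={}&\int_k{\rm Tr}(h\rho)-\lambda_TS+\frac{\lambda_s}{4}(1-\mathbf M^2)+\frac D2\sum_i(3N_i-1)M_i^2\\&-\frac D2\int_k\int_{k'}\left[3(\hat{\mathbf q}\cdot\mathbf s)(\hat{\mathbf q}\cdot\mathbf s')-\mathbf s\cdot\mathbf s'\right],\end{aligned} \tag{3}$$

where $h=k^2+2L(\hat{\mathbf u}\cdot\mathbf k)\sigma_z+\lambda_\omega\sigma_x/2$ and $S$ is the fermionic entropy. The fourth term is the direct DDI of an ellipsoid with demagnetizing factors $N_i$. It vanishes for a sphere, $N_i=1/3$, and is absent from the equations of Refs. [8,17]. A long cloud along $z$ has $N_z=0$ and $N_x=N_y=1/2$.

For $w=\Omega/4E_r<1$, with $E_r=\hbar^2k_0^2/2m$, the lower band has two valleys [19]. We denote their populations by $(1\pm\zeta)/2$ and define

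$$c=\sqrt{1-w^2},\qquad \kappa=c^{2/3},\qquad A_i=3u_i^2-1,\qquad \xi=\frac{3}{2w^2}\left(1-\frac{c\arcsin w}{w}\right)-\frac12 .$$

The function $\xi$ vanishes at $w=0$. The interactions combine into one coupling,

$$\Gamma=c^2\lambda_s+D\left[2c^2(1-3N_z)+(1+\xi)c^2A_z-(1-\xi)w^2A_x\right]. \tag{4}$$

Our main result is proved in Secs. I and II of the Supplemental Material. Let $L\to\infty$ with $w$ tending to a value in $[0,1)$; a fixed $\lambda_\omega$ corresponds to $w=0$. *At any temperature, every limiting equilibrium magnetization is $M_z=c\zeta$, where $\zeta$ minimizes*

$$\mathcal F(\zeta)=F_0(\zeta)-\frac{\Gamma}{4}\zeta^2+\Psi(\zeta),\qquad -R(\zeta)\le\Psi(\zeta)\le0. \tag{5}$$

Here $F_0$ is the free energy of an ideal two-component gas with dispersion $\kappa p^2$, and $\Psi$ is the gain from deforming the momentum distribution. The bound on this gain is

$$R(\zeta)=\frac{v}{\kappa}\left[\frac9{32}+\frac{7\zeta^2}{16}+\sqrt{\frac y\kappa}\left(\frac15+\frac{3\zeta^2}{8}\right)\right]. \tag{6}$$

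One may take $(v,y)=(D^2/5,\,D)$ at $w=0$ and $(9D^2/16,\,3D/2)$ in general. No expansion in $D$ is involved.

*At zero temperature,*

$$|\zeta|\ge\zeta_S>0\qquad\text{if }\ \Gamma>\tfrac43\kappa, \tag{7}$$

$$|\zeta|\le\frac{12R(1)}{4\kappa-3\Gamma}\qquad\text{if }\ \Gamma<\tfrac43\kappa. \tag{8}$$

The Stoner polarization $\zeta_S$ is the positive root of $(1+\zeta)^{2/3}-(1-\zeta)^{2/3}=\Gamma\zeta/\kappa$, and equals 1 for $\Gamma\ge2^{2/3}\kappa$.

For $\lambda_s=0$ and $w=0$, these inequalities give the following ranges.

| Geometry | $\Gamma$ | $\lvert M_z\rvert<1/2$ | Ferromagnetic | Saturated |
|---|---|---|---|---|
| Long cloud, $\hat{\mathbf u}=\hat{\mathbf z}$ | $4D$ | $\lambda_d\le0.07$ | $\lambda_d>1/4\pi$ | $\lambda_d\ge0.095$ |
| Sphere, $\hat{\mathbf u}=\hat{\mathbf z}$ | $2D$ | $\lambda_d\le0.11$ | $\lambda_d>1/2\pi$ | $\lambda_d\ge0.19$ |
| Sphere, $\hat{\mathbf u}=\hat{\mathbf x}$ | $-D$ | $\lambda_d\le0.25$ | Eq. (7) never applies | Eq. (7) never applies |

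The physical origin of Eq. (4) is that exchange between the valleys transfers momentum along $\hat{\mathbf u}$. At $w=0$ it acts as a contact interaction of strength $DA_z$, which explains why the effect of SOC saturates. In a long cloud the direct DDI doubles the coupling. The resulting threshold is six times lower than that of Ref. [8] and lies below the onset quoted from Ref. [17]. It is also well below the estimated density instability.

The induced interaction is repulsive only for $u_z^2>1/3$. We therefore find the enhancement reported in Ref. [16] for $\hat{\mathbf u}=\hat{\mathbf z}$, but the opposite sign for $\hat{\mathbf u}=\hat{\mathbf x}$, the axis written in that paper's Hamiltonian.

At strong SOC the dipolar ferromagnet is remarkably insensitive to Raman coupling. For a sphere with $\hat{\mathbf u}=\hat{\mathbf z}$ and $\lambda_s=0$, the ratio $\Gamma/\kappa D$ equals $2$, $1.98$, $1.87$ and $1.43$ at $w^2=0$, $0.5$, $0.75$ and $0.96$. The growing valley mass compensates for the canting of the spins. For $\lambda_d=0.3$ and $\lambda_s=0.1$, Ref. [16] finds a normal state at $L=1$ and $\Omega=1.45E_r$. With these couplings, Eq. (7) gives complete valley polarization even at $\Omega=3.92E_r$.

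The low threshold does not rely on infinite SOC. Take a long cloud with $\hat{\mathbf u}=\hat{\mathbf z}$, $\lambda_d=1/8$, $\lambda_s=0$ and $0\le\lambda_\omega\le0.2$. Section III proves that *every ground state has $M_z\ne0$ for $\lambda_{\rm soc}\ge6$*. If only the part of the DDI that conserves the total $\sigma_z$ is kept, as in the mean-field equations of Ref. [17], then $\lambda_{\rm soc}\ge3/2$ suffices.

Section III also gives a perturbative result for every $L>0$ at $\Omega=T=0$. To first order in $\lambda_d$, the normal state becomes unstable at

$$\lambda_s=\tfrac43-D\left[2(1-3N_z)+A_z\Phi(L)\right]. \tag{9}$$

The function $\Phi$ rises from 0 to 1, with $\Phi(1)\approx0.70$ and $\Phi(1.5)\approx0.86$. To this order, most of the strong-SOC effect is present at the couplings used in Ref. [16].

Like that work, Eqs. (1) and (2) write the DDI in the frame of $H_{\rm SOC}$. In a laboratory with a strong bias field, only its $\sigma_z$-conserving part survives, and the spin-exchange term acquires a recoil momentum in that frame (see Ref. [20] for Raman-dressed dipolar bosons). Section IV shows that Eqs. (4)–(8) then hold for every fixed $0<w<1$, with $A_x$ replaced by 0. The threshold $1/4\pi$ is thus approached at small $w$. At $\Omega=0$, by contrast, $k_0$ drops out of the laboratory Hamiltonian. In that setting it is the Raman coupling that switches on the intervalley enhancement.

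At finite temperature, Eq. (5) guarantees ferromagnetism whenever

$$\frac\Gamma4>(2^{2/3}-1)\left(\frac35\kappa+\frac32\lambda_T\right)+R(0). \tag{10}$$

For the first geometry in the table and $\lambda_d=1/8$, the transition temperature exceeds $0.16\,T_F$.

We also prove, for all $L$ and $\Omega$ and any $\lambda_d>0$, that every zero-temperature minimizer of Eq. (3) is a projector (Sec. V). Its entropy is exactly zero, so the residual entropy reported in Ref. [16] is not a property of these ground states. A nonzero value would result from evaluating the entropy with the diagonal elements of $\rho$ in place of its eigenvalues.

The $^{161}$Dy experiment has $\lambda_d\approx0.02$ and $\lambda_{\rm soc}\approx0.4$ [13,16], so a purely dipolar transition calls for larger dipoles and stronger SOC. With strong SOC in the best geometry of the table, even $\lambda_d=0.02$ lowers the sufficient contact repulsion from $\lambda_s=4/3$ to about $1.0$. The order would appear in time of flight as unequal valley populations.

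In summary, we have obtained a closed-form criterion for ferromagnetism with explicit error bounds, and have shown that a suitable geometry brings the dipolar threshold down to at most $1/4\pi$. The proofs concern homogeneous Hartree-Fock theory and do not address correlations or spatially modulated states. Below the Stoner line we have bounded the magnetization but have not shown that it vanishes.

## Supplemental Material

### I. Reduction to two valleys

Add the constant $L^2(1+w^2)$ to $h$. With $k_u=\hat{\mathbf u}\cdot\mathbf k$ and $Q=(k_u^2+L^2w^2)^{1/2}$, the bands are

$$\epsilon_{1,2}=k_\perp^2+(Q\mp L)^2 .$$

The lower band has spin $-(Lw,0,k_u)/Q$. Its minima lie at $\mathbf k_\pm=\mp Lc\,\hat{\mathbf u}$, with spins $\mathbf e_\pm=(-w,0,\pm c)$. From $Q-L=(k_u^2-L^2c^2)/(Q+L)$ and $Q+L\le|k_u|+2L$, and from $(Q+L)^2\ge k_u^2+L^2$,

$$\epsilon_1\ge\frac{c^2}{4}\min_\pm|\mathbf k-\mathbf k_\pm|^2,\qquad \epsilon_2\ge k^2+L^2. \tag{S1}$$

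Introduce the volume-preserving coordinates $\mathbf k-\mathbf k_\pm=c^{1/3}(\mathbf p_\perp+p_u\hat{\mathbf u}/c)$. Let $B_\pm$ be the balls of radius $r=L^{1/4}$ around $\mathbf k_\pm$. Inside them, $\epsilon_1=\kappa p^2+O(r^3/L)$ and the spin is $\mathbf e_\pm+O(r/L)$. Between the two balls, $\hat{\mathbf q}=\pm\hat{\mathbf u}+O(r/L)$. All estimates are uniform for $w$ bounded away from 1.

Take any state whose free energy exceeds the infimum by $o(1)$. Let $\nu_{1,2}$ be its diagonal elements in the band basis. Concavity gives $S[\rho]\le S[\nu_1]+S[\nu_2]$, and pointwise

$$\epsilon\nu+\lambda_T\left[\nu\ln\nu+(1-\nu)\ln(1-\nu)\right]\ge-\lambda_Te^{-\epsilon/\lambda_T}. \tag{S2}$$

The interaction has a bounded kernel and $\int_k|\mathbf s|\le1$. It is therefore bounded, and Lipschitz in the $L^1$ norm of $\rho$. A fixed trial state bounds $F$ from above. Applying Eq. (S2) to half of each band energy then gives $\int_k(\epsilon_1\nu_1+\epsilon_2\nu_2)\le C$, with $C$ independent of $L$.

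By Eq. (S1), the upper band holds a fraction $O(L^{-2})$ of the particles, and the lower band outside $B_\pm$ holds $O(r^{-2})$. The interband element is at most $\sqrt{\nu_1\nu_2}$, so its integral is $O(1/L)$. Discarding these three parts changes the interaction by $o(1)$. By Eqs. (S1) and (S2), it raises the one-body free energy by at most $o(1)$. A dilation of $\mathbf p$ by $1+o(1)$ restores the particle number at a cost $o(1)$.

What remains are two occupations $0\le f_\pm(\mathbf p)\le1$, with spins $\mathbf e_\pm$ and weights $n_\pm=(1\pm\zeta)/2$. Conversely, any compactly supported pair $f_\pm$ placed in the lower band is a trial state. Hence the infimum of $F$ converges to that of this two-valley problem, and $M_z=c\zeta+o(1)$.

We now evaluate the interaction. Since $\mathbf M=(-w,0,c\zeta)$, the contact and direct terms give, up to a constant,

$$-\tfrac14c^2\zeta^2\left[\lambda_s+2D(1-3N_z)\right].$$

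The intervalley exchange is

$$-Dn_+n_-\left[3(\hat{\mathbf u}\cdot\mathbf e_+)(\hat{\mathbf u}\cdot\mathbf e_-)-\mathbf e_+\cdot\mathbf e_-\right]=\tfrac D4(1-\zeta^2)(c^2A_z-w^2A_x).$$

Within a valley, let $\langle\cdot\rangle$ be the average over directions of $\mathbf p-\mathbf p'$. Then

$$\langle\hat q_u^2\rangle=\int_0^1\frac{t^2\,dt}{c^2+w^2t^2}=\frac{1+2\xi}{3},$$

and axial symmetry gives $\langle3(\hat{\mathbf q}\cdot\mathbf e_\pm)^2-1\rangle=\xi(c^2A_z+w^2A_x)$. This mean contributes

$$-\tfrac D4(1+\zeta^2)\,\xi\,(c^2A_z+w^2A_x).$$

The three contributions sum to $-\Gamma\zeta^2/4$ plus a constant. The remaining free energy of each valley is

$$G[f]=\kappa\int_pp^2f-\lambda_TS[f]-\int_p\int_{p'}Yff',\qquad Y=\tfrac{3D}{2}\left[(\hat{\mathbf q}\cdot\mathbf e)^2-\langle(\hat{\mathbf q}\cdot\mathbf e)^2\rangle\right]. \tag{S3}$$

Because $u_xu_z=0$, a reflection maps one valley's functional onto the other's. The kernel obeys $\langle Y\rangle=0$, $\langle Y^2\rangle\le v$ and $Y\le y$. The general values of $v$ and $y$ follow from $0\le(\hat{\mathbf q}\cdot\mathbf e)^2\le1$, and at $w=0$ one has $Y=DP_2(\hat q_z)$.

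From here on $n$ denotes a particle fraction. Let $\psi(n)$ be the infimum of $G$ at $\int_pf=n$, minus its value for $Y=0$. We obtain Eq. (5) with $\Psi=\psi(n_+)+\psi(n_-)$. The function $\mathcal F$ is continuous, by dilation for $n_\pm>0$ and by Eq. (S6) at the endpoints. Limit points of $\zeta$ therefore minimize it.

### II. Bounds on the deformation energy

An isotropic $f$ has $\int\!\!\int Yff'=0$, so $\psi\le0$.

For the lower bound, let $f^*$ be the symmetric decreasing rearrangement of $f$, which has the same weight and entropy. Define $H(\mathbf q)=\int_pf(\mathbf p)f(\mathbf p-\mathbf q)$, where now $\mathbf q=\mathbf p-\mathbf p'$, and define $H_*$ likewise from $f^*$. Both integrate to $n^2$. The function $H_*$ is radially nonincreasing, with $H_*(0)\le n$. Riesz's rearrangement inequality [21] gives

$$\int_BH\le\int_{B^*}H_*$$

for any set $B$, where $B^*$ is the centered ball of equal volume.

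Set $\alpha=\kappa/2n$ and $\mathbf P=\int_p\mathbf pf$. The kinetic and exchange energies combine into one pair energy:

$$\kappa\left(\int_pp^2f-\frac{\mathbf P^2}{n}\right)-\int\!\!\int Yff'=\int_qWH,\qquad W=\alpha q^2-Y. \tag{S4}$$

Write $t_+=\max(t,0)$. The sets $\{W<t\}$ and $\{\alpha q^2<t\}$ have measures

$$V(t)=\frac{\langle(t+Y)_+^{3/2}\rangle}{2\alpha^{3/2}},\qquad V_0(t)=\frac{t_+^{3/2}}{2\alpha^{3/2}},$$

and $V\ge V_0$ by Jensen's inequality. Put $\phi(t)=H_*(\sqrt{t_+/\alpha})$. Riesz's inequality and the monotonicity of $H_*$ give

$$\int_{W<t}H\le\int_{\alpha q^2<t}H_*+\phi(t)\,[V(t)-V_0(t)].$$

Integrate over all real $t$, using the layer-cake formula and then integration by parts. With the positive measure $d\mu=-d\phi$,

$$\int_q\alpha q^2H_*-\int_qWH\le\frac{1}{5\alpha^{3/2}}\int_0^\infty d\mu(t)\left\langle(t+Y)_+^{5/2}-t^{5/2}\right\rangle. \tag{S5}$$

For $t\ge0$, integrating $(t+Y)_+^{1/2}\le t^{1/2}+Y_+^{1/2}$ twice in $Y$ yields

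$$(t+Y)_+^{5/2}\le t^{5/2}+\tfrac52t^{3/2}Y+\tfrac{15}{8}t^{1/2}Y^2+Y_+^{5/2}.$$

The average in Eq. (S5) is therefore at most $v(\tfrac{15}{8}\sqrt t+\sqrt y)$. The required moments of $\mu$ are $\int d\mu\le n$ and

$$\int\sqrt{t/\alpha}\,d\mu=\int_0^\infty H_*\,dq=\frac23\int_p\int_{p'}\frac{f^*f^{*\prime}}{|\mathbf p-\mathbf p'|^2}\le\frac38(2n)^{4/3}.$$

In the last step, the bathtub principle [21] replaces each $f^*$ in turn by the filled ball of radius $(2n)^{1/3}$. The mean inverse square distance in a unit ball is $9/4$.

The right side of Eq. (S5) is thus at most

$$\Delta(n)=\frac v\kappa\left[\frac{9}{64}(2n)^{7/3}+\frac1{10}\sqrt{\frac y\kappa}\,(2n)^{5/2}\right]. \tag{S6}$$

Since $\int_q\alpha q^2H_*=\kappa\int_pp^2f^*$, we have $G[f]\ge\kappa\int_pp^2f^*-\lambda_TS[f^*]-\Delta(n)$. Hence $\psi(n)\ge-\Delta(n)$. The binomial series give

$$\sum_\pm(1\pm\zeta)^{7/3}\le2+\tfrac{28}{9}\zeta^2,\qquad\sum_\pm(1\pm\zeta)^{5/2}\le2+\tfrac{15}{4}\zeta^2,$$

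because their higher even coefficients are negative. This proves Eqs. (5) and (6).

At $T=0$, the function $\psi$ is concave. To see this, dilate a fixed shape to weight $n$. Its energy relative to the ball is $an^{5/3}-bn^2$ with $a\ge0$. Since $\psi\le0$,

$$\psi(n)=\inf_{\rm shapes}\min\{0,\;an^{5/3}-bn^2\}.$$

Wherever $an^{5/3}-bn^2$ is negative, so are its first and second derivatives. Each function under the infimum is therefore concave, and so is $\psi$.

It follows that $\Psi$ is even and concave, hence nonincreasing in $|\zeta|$. At $T=0$, $F_0=\tfrac{3\kappa}{10}\sum_\pm(1\pm\zeta)^{5/3}$, and $F_0-\Gamma\zeta^2/4$ decreases strictly on $[0,\zeta_S]$. This proves Eq. (7).

Concavity also gives $\Psi(\zeta)-\Psi(0)\ge|\zeta|[\Psi(1)-\Psi(0)]\ge-|\zeta|R(1)$. Since $F_0(\zeta)-F_0(0)\ge\kappa\zeta^2/3$, a minimizer obeys $(\kappa/3-\Gamma/4)\zeta^2\le|\zeta|R(1)$. This is Eq. (8).

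For Eq. (10), dilate the thermal distribution of one valley of the unpolarized ideal gas until it holds all the particles. The total entropy is unchanged, and the total kinetic energy is multiplied by $2^{2/3}$. The original kinetic energy is at most $3\kappa/5+3\lambda_T/2$, since the heat capacity per particle of an ideal Fermi gas is below $3k_B/2$. Equation (10) then implies $\mathcal F(1)<\mathcal F(0)$.

### III. Finite spin-orbit coupling

Take the long cloud with $\hat{\mathbf u}=\hat{\mathbf z}$ and $\lambda_s=T=0$, and add $L^2$ to $h$. A fully polarized Fermi ball has energy $E_1=\tfrac35 2^{2/3}-D/2$. We bound from below the energy $E$ of every state with $M_z=0$.

Let $n_{\uparrow,\downarrow}(\mathbf k)$ be the diagonal elements of $\rho$. Define $f_\pm(\mathbf p)=n_{\uparrow,\downarrow}(\mathbf p\mp L\hat{\mathbf z})$, each of weight $1/2$, and

$$K=\int_pp^2(f_++f_-),\qquad\tau=\int_k|\mathbf s_\perp| .$$

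The Raman and direct terms obey $\lambda_\omega M_x/2+DM_\perp^2/4\ge-\lambda_\omega^2/4D$.

Positivity of $\rho$ gives $|\mathbf s_\perp|^2\le4n_\uparrow n_\downarrow$. Since $|\mathbf k+L\hat{\mathbf z}|+|\mathbf k-L\hat{\mathbf z}|\ge2L$, the Cauchy-Schwarz inequality gives

$$4L^2n_\uparrow n_\downarrow\le\left(|\mathbf k+L\hat{\mathbf z}|^2n_\uparrow+|\mathbf k-L\hat{\mathbf z}|^2n_\downarrow\right)(n_\uparrow+n_\downarrow).$$

Hence $\tau\le\sqrt K/L$. Using $3|\hat q_z\hat q_\perp|\le3/2$, the exchange terms that contain $\mathbf s_\perp$ are at least

$$-\tfrac32D\tau-D\tau^2\ge-\eta(1+K)-DK/L^2,\qquad\eta=3D/4L .$$

For opposite spins the momentum transfer is $\mathbf p-\mathbf p'-2L\hat{\mathbf z}$. Its polar angle obeys $\sin\theta\le|\mathbf p-\mathbf p'|/2L$, so

$$2D\int\!\!\int P_2(\cos\theta)f_+f_-'\ge\frac D2-\frac{3D}{4L^2}\left(\frac K2+\mathbf P_+^2+\mathbf P_-^2\right).$$

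The net coefficient of $K$ is now $\kappa'=1-\eta-11D/8L^2$. Apply Eqs. (S4)–(S6) to the equal-spin exchange, with $\kappa'$ in place of $\kappa$ and $Y=DP_2$. The unused terms $2\kappa'\mathbf P_\pm^2$ from Eq. (S4) absorb the $\mathbf P_\pm^2$ terms above, provided $2\kappa'\ge3D/4L^2$. This gives

$$E\ge\tfrac35\kappa'-R(0)\big|_{\kappa=\kappa'}+\frac D2-\eta-\frac{\lambda_\omega^2}{4D}, \tag{S7}$$

and the right side increases with $L$.

For $\lambda_d=1/8$ we have $D=\pi/6$ and $E_1<0.691$. At $L=6$, $\kappa'=0.9146$ and $R(0)=0.0259$. For $\lambda_\omega\le0.2$, Eq. (S7) then gives $E>0.699>E_1$.

For the $\sigma_z$-conserving DDI, the exchange energy is

$$-D\int\!\!\int P_2(\hat q_z)\left(s_zs_z'-\tfrac12\mathbf s_\perp\cdot\mathbf s_\perp'\right).$$

Its transverse part is at least $-3D\tau^2/8$, because $|P_2-\tfrac14|\le\tfrac34$ and the constant $\tfrac14$ contributes $DM_\perp^2/8\ge0$. Equation (S7) then holds with $\eta=0$ and $\kappa'=1-3D/4L^2$. At $L=3/2$, $\kappa'=0.8255$ and $R(0)=0.0293$, so $E>0.708>E_1$.

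We next derive the perturbative Eq. (9). To first order in $D$, the energy is evaluated on undeformed Fermi balls. The equal-spin exchange vanishes, leaving $DA_z\int\!\!\int P_2(\hat{\mathbf q}\cdot\hat{\mathbf u})f_+f_-'$.

The balls have Fourier transforms $3p_\pm^2j_1(p_\pm r)/2r$, with $p_\pm^3=1\pm\zeta$. The $\zeta^2$ term of their product is

$$-\frac{\zeta^2}{4}\left[j_0^2(r)+j_1^2(r)\right]=-\frac{\zeta^2}{4}\int_0^14t(1-t^2)\,j_0(2tr)\,dt,$$

by the addition theorem for $j_0$. This is a superposition of shells $|\mathbf p-\mathbf p'|=2t$. The average of $P_2$ over such a shell is $J(t/L)$, where

$$J(x)=\frac{5-3x^2}{8}+\frac{3(1-x^2)^2}{16x}\ln\left|\frac{1+x}{1-x}\right|$$

decreases from 1 to 0. The exchange therefore contributes $-DA_z\Phi\zeta^2/4$, with

$$\Phi(L)=\int_0^14t(1-t^2)J(t/L)\,dt=1-\frac1{3L^2}+\frac1{30L^4}+\frac1{350L^6}+\cdots,$$

where the series holds for $L\ge1$. Setting the total coefficient of $\zeta^2$ to zero gives Eq. (9).

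### IV. Recoil in the spin-exchange term

In the laboratory, the $\sigma_z$-conserving DDI has the Fourier transform

$$\mathcal V(\mathbf q)\,(\sigma_1^z\sigma_2^z-\sigma_1^+\sigma_2^--\sigma_1^-\sigma_2^+),\qquad\mathcal V=D(3\hat q_z^2-1).$$

The two spin components at quasimomentum $\mathbf k$ carry laboratory momenta $\mathbf k\pm L\hat{\mathbf u}$. With $t=\rho_{\uparrow\downarrow}$, the exchange energy is

$$-\frac12\int\!\!\int\mathcal V(\mathbf q)\left[n_\uparrow n_\uparrow'+n_\downarrow n_\downarrow'-2\,{\rm Re}\,t\,t'^*\right]+\int\!\!\int\mathcal V(\mathbf q+2L\hat{\mathbf u})\,n_\uparrow n_\downarrow' .$$

The direct energy is $\tfrac D2(3N_z-1)M_z^2-\tfrac D4A_zM_\perp^2$. All kernels are bounded, so the reduction of Sec. I applies.

In the valleys, $n_\uparrow=(1\pm c)f_\pm/2$, $n_\downarrow=(1\mp c)f_\pm/2$ and $t=-wf_\pm/2$. The square bracket equals $c^2ff'$ within a valley and zero between valleys. Its angular mean contributes $-\tfrac D4(1+\zeta^2)\xi c^2A_z$, and the remaining kernel obeys the same bounds as $Y$.

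In the second term the transfers lie near $2L\hat{\mathbf u}$ and $2L(1\pm c)\hat{\mathbf u}$. For fixed $w>0$ they all become parallel to $\hat{\mathbf u}$, and the term tends to $\tfrac D4A_z(1-c^2\zeta^2)$. Finally, $M_\perp^2=w^2$ is constant. The sum reproduces Eq. (4) without the $A_x$ term.

### V. Absence of residual entropy

Suppose that a minimizer of Eq. (3) at $T=0$ is not a projector. Then, on a set $A$ of positive measure, it has an eigenvalue in $[\delta,1-\delta]$ for some $\delta>0$. Write the eigenprojector as $\Pi=(1+\mathbf a(\mathbf k)\cdot\boldsymbol\sigma)/2$.

For any bounded real $\varphi$ supported in $A$ with $\int\varphi=0$, the state $\rho+\epsilon\varphi\Pi$ is admissible for small $\epsilon$ of either sign. The coefficient of $\epsilon^2$ in the energy must therefore be nonnegative.

Choose $\mathbf k_*\in A$ to be a density point of $A$ and a Lebesgue point of $\mathbf a$, and set $\mathbf a_*=\mathbf a(\mathbf k_*)$. Let $\chi$ equal $+1$ and $-1$ on two unit balls that are far apart in a direction perpendicular to $\mathbf a_*$. On $A$ take $\varphi=\chi((\mathbf k-\mathbf k_*)/\ell)$, adjusting one amplitude by a factor $1+o(1)$ so that $\int\varphi=0$.

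Divide the $\epsilon^2$ coefficient by $\ell^6$ and let $\ell\to0$. The contact and direct parts vanish because $\int\chi=0$. The exchange kernel is bounded and scale invariant, so the limit is

$$-\frac D2\int\!\!\int\left[3(\hat{\mathbf q}\cdot\mathbf a_*)^2-1\right]\chi\chi' .$$

Each ball's self-term vanishes by isotropy. In the cross terms, both the bracket and $\chi\chi'$ are negative. The limit is therefore strictly negative, which is a contradiction.
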